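\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\comps}{{\mathbb C}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{example}{Example}
\begin{document}
\title{A short construction of an amenable, radical Banach algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an amenable, radical Banach algebra by means of an integration by
parts and the three lines theorem. As a complement, we correct and reprove the
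theorem on generalized $L^1$-algebras from which V.\ Runde derived the first
example.
\end{abstract}

Suppose that $E$ is a Banach bimodule over a Banach algebra $A$. By a
{\it derivation\/} we mean a bounded linear map $D\colon A\to E$ with
$D(ab)=a.Db+(Da).b$ for all $a,b\in A$. Those of the form $a\mapsto a.x-x.a$,
with $x\in E$, are the {\it inner\/} ones.

\begin{definition}
We call $A$ {\it amenable\/} if all derivations from $A$ into duals of Banach
$A$-bimodules are inner. We call $A$ {\it radical\/} if it equals its Jacobson
radical or, equivalently, if all its elements are quasinilpotent.
\end{definition}

The Jacobson radical is a closed ideal, and it contains every left ideal that
consists of quasinilpotent elements. About amenability we only need two basic
facts from B.\ E.\ Johnson's memoir \cite{Joh}:

\begin{theorem}\label{johnson}
\begin{enumerate}
\item[\rm(i)] If a locally compact group is amenable, for instance solvable,
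then its group algebra is amenable.
\item[\rm(ii)] The closure of the image of an amenable Banach algebra under a
continuous homomorphism into a Banach algebra is amenable.
\end{enumerate}
\end{theorem}

The following problem is due to P.\ C.\ Curtis (see \cite{Loy}):

\begin{question}\label{curtis}
Can a non-zero radical Banach algebra be amenable?
\end{question}

V.\ Runde \cite{Run} showed that it can. Building on work of H.\ Leptin,
D.\ Poguntke and J.\ Boidol (\cite{LP}, \cite{Boi}), he passes from the group
algebra of the solvable group $G_{4,9}(0)$ to a generalized $L^1$-algebra,
identifies a corner of the latter with a Beurling algebra, and appeals to the
failure of Wiener's Tauberian theorem there. C.\ J.\ Read \cite{Rea} later
obtained commutative examples by a considerably longer construction.

We keep Runde's group, but need none of these steps. By
Theorem~\ref{johnson}(ii), any non-zero continuous homomorphism from its group
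algebra into a radical Banach algebra will do, and we simply write one down: it
is a Fourier transform on a strip, taken modulo an inner function. The
ingredients have a history. Analytic families of representations on a strip go
back to R.\ A.\ Kunze and E.\ M.\ Stein \cite{KS}. For solvable groups such as
ours, analytic families on $L^p$-spaces and a Riemann--Lebesgue lemma occur in
the work of W.\ Hebisch, J.\ Ludwig and D.\ M\"uller \cite{HLM} on spectral
multipliers. Dividing by a singular inner function is a classical source of
commutative radical algebras (compare \cite{Hed}). Our contribution is to
combine these ideas so as to answer Question~\ref{curtis}.

Let $\Gamma$ be $\reals^4$ with the product
\[
 (t,a,b,c)(t',a',b',c'):=(t+t',\;a+e^{-t}a',\;b+e^tb',\;c+c'+e^tab').
\]
This is $G_{4,9}(0)$, a semidirect product of the Heisenberg group $\{t=0\}$
with $\reals$. It is solvable, and Lebesgue measure is a left Haar measure. For
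$z\in\comps$, the formula
\[
 (\pi_z(g)\xi)(x):=e^{tz+i(bx+c)}\,\xi(e^t(x+a))
 \qquad (g=(t,a,b,c)\in\Gamma,\ x\in\reals)
\]
defines a representation of $\Gamma$ on the functions on $\reals$. Let
$S:=\{z\in\comps:0\le\re z\le1\}$, and put
\[
 E_z:={\mathcal C}_0(\reals)\quad\mbox{if }\re z=0,\qquad
 E_z:=L^1(\reals)\quad\mbox{if }\re z=1.
\]
For $z\in\partial S$, the representation $\pi_z$ is isometric and strongly
continuous on $E_z$. It therefore integrates to a contractive representation
$\pi_z(f):=\int_\Gamma f(g)\pi_z(g)\,dg$ of $L^1(\Gamma)$.

The construction rests on two lemmas.

\begin{lemma}\label{decay}
For each $f\in L^1(\Gamma)$, we have $\|\pi_z(f)\|\to0$ as $z\to\infty$ in
$\partial S$.
\end{lemma}

\begin{proof}
By density, we may suppose that $f\in{\mathcal C}_c^\infty(\Gamma)$. Fix
$\xi\in{\mathcal C}_c^\infty(\reals)$ and $x\in\reals$, and let
$\Phi(g):=(\pi_z(g)\xi)(x)$. Then
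$\partial_t\Phi=z\Phi+(x+a)\partial_a\Phi$ and $\partial_b\Phi=ix\Phi$, so that
\[
 z\Phi=\partial_t\Phi-a\,\partial_a\Phi+i\,\partial_a\partial_b\Phi .
\]
Multiplying by $f$ and integrating by parts, we get
\[
 z\,\pi_z(f)=\pi_z(f_1),\qquad\mbox{where}\quad
 f_1:=-\partial_tf+\partial_a(af)+i\,\partial_a\partial_bf .
\]
Hence $|z|\,\|\pi_z(f)\|\le\|f_1\|_1$.
\end{proof}

The bounded families $T=(T_z)_{z\in\partial S}$ of operators
$T_z\in{\mathcal B}(E_z)$ form a Banach algebra under pointwise operations and
the supremum norm. The map $f\mapsto\hat f:=(\pi_z(f))_{z\in\partial S}$ is a
contractive homomorphism from $L^1(\Gamma)$ into this algebra. Let
\[
 \theta^s(z):=\exp(-s\sin\pi z)\qquad(s\ge0,\ z\in S),
\]
and $\theta:=\theta^1$. Since $\re\sin\pi(x+iy)=\sin\pi x\cosh\pi y$, we have
$|\theta^s|\le1$ on $S$ and $|\theta^s|=1$ on $\partial S$. Define
\[
 A:=\mbox{the closed linear span of }
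 \{\theta^s\hat f: s\ge0,\ f\in L^1(\Gamma)\}.
\]
Then $A$ is a Banach algebra, and multiplication by $\theta^s$ maps $A$
isometrically onto a closed ideal $\theta^sA$ of $A$.

\begin{lemma}\label{quotient}
The Banach algebra $A/\theta A$ is radical and non-zero.
\end{lemma}

\begin{proof}
Let $T\in A$. By Lemma~\ref{decay}, $\|T_z\|\to0$ as $z\to\infty$. The functions
$\theta^{1/n}$ are bounded by $1$ and tend to $1$ locally uniformly, so
$\theta^{1/n}T\to T$. Thus the ideals $\theta^{1/n}A$ have dense union in $A$.
Each of them is nilpotent modulo $\theta A$, because
$(\theta^{1/n}A)^n\subset\theta A$. Hence $A/\theta A$ is radical.

Fix a non-zero $u\in{\mathcal C}_c(\reals)$ with $0\le u\le1$ and $\int u\le1$,
and put
\[
 k_z(g):=\int_\reals(\pi_z(g)u)\,u\,dx=e^{tz}k_0(g)\qquad(z\in S,\ g\in\Gamma).
\]
Then $|k_z(g)|\le\max\{|k_0(g)|,|k_1(g)|\}\le1$. For a finite sum
$T=\sum_j\theta^{s_j}\hat f_j$, the function
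\[
 h(z):=\sum_j\theta^{s_j}(z)\int_\Gamma f_j(g)k_z(g)\,dg
\]
is therefore bounded and continuous on $S$, and holomorphic in its interior. On
$\partial S$, we have $|h(z)|=|\int(T_zu)\,u\,dx|\le\|T\|$, so
$|h(\frac12)|\le\|T\|$ by the three lines theorem. Consequently, there is a
bounded linear functional $\lambda$ on $A$ with
\[
 \lambda(\theta^s\hat f)=e^{-s}\int_\Gamma f(g)k_{1/2}(g)\,dg .
\]
It is non-zero, as $k_{1/2}$ is continuous and positive at the identity, and it
satisfies $\lambda(\theta T)=e^{-1}\lambda(T)$ for all $T\in A$. If $\theta A$
were equal to $A$, multiplication by $\theta$ would map the unit ball of $A$ onto
itself, and we would get $\|\lambda\|=e^{-1}\|\lambda\|$, which is absurd.
\end{proof}

The main result, \cite[Corollary 10]{Run}, is now immediate:

\begin{theorem}\label{main}
The closure $R$ of $\{\hat f+\theta A:f\in L^1(\Gamma)\}$ in $A/\theta A$ is a
non-zero, amenable, radical Banach algebra.
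\end{theorem}

\begin{proof}
It is amenable by Theorem~\ref{johnson}, and its elements are quasinilpotent by
Lemma~\ref{quotient}. If $R$ were zero, then $\theta A$ would contain every
$\hat f$, hence every $\theta^s\hat f$, and hence all of $A$. This contradicts
Lemma~\ref{quotient}.
\end{proof}

\bigskip

This settles Question~\ref{curtis}, and nothing below is needed for it. The rest
of this note concerns \cite[Theorem 8]{Run}, the technical theorem from which
Runde's example is deduced. That theorem is false in the generality in which it
is stated. We give a counterexample, and then prove a corrected version, which
agrees with the original one for connected groups.

\begin{definition}
A Banach algebra is {\it weakly Wiener\/} if it has no proper closed ideal with
radical quotient.
\end{definition}

The setting is as follows. A locally compact group $G$ acts continuously by
automorphisms $x\mapsto x^g$ on a locally compact group $H$. The continuous
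homomorphism $\delta\colon G\to(0,\infty)$ is given by $d(x^g)=\delta(g)\,dx$,
where $dx$ is left Haar measure. Further, $\cQ$ is a subalgebra of
${\mathcal C}_0(H)$ which is a Banach algebra under a norm
$|\cdot|\ge\|\cdot\|_\infty$, such that:
\begin{itemize}
\item complex conjugation is an isometry of $\cQ$, and the subalgebra $\cQ_{00}$
of compactly supported elements is dense;
\item $q^x(s):=q(xs)$ and $(q\circ g)(s):=q(s^{g^{-1}})$ define strongly
continuous, isometric actions of $H$ and $G$ on $\cQ$;
\item each neighborhood of $1_H$ supports a non-zero $u\in\cQ$ whose right
translates $u_h(s):=u(sh)$ lie in $\cQ$ and depend continuously on $h$.
\end{itemize}
We put $\cA:=L^1(H,\cQ)$ and $\cL:=L^1(G,\cA)$. In both cases the product is
\[
 (ff')(x):=\int f(xy)^{y^{-1}}f'(y^{-1})\,dy,
\]
where $G$ acts on $\cA$ by $a^g(x):=\delta(g)^{-1}a(x^{g^{-1}})\circ g$. The
assertion of \cite[Theorem 8]{Run} is that $\cL$ is not weakly Wiener whenever
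$\delta\not\equiv1$.

By a {\it weight\/} we mean a measurable, locally bounded, submultiplicative
function $\omega\ge1$. We need two more lemmas. The first comes from \cite{LP},
\cite{Boi} and \cite{Run}; the proof below works directly in $\cA$, without a
Hilbert space representation.

\begin{lemma}\label{corner}
There is an idempotent multiplier $p$ of $\cL$ such that $\cL p\cL$ spans a
dense subspace of $\cL$, and $p\cL p\cong L^1(G,\omega)$ for a continuous weight
$\omega\ge\max\{\delta^{1/2},\delta^{-1/2}\}$. If $G$ is discrete, then
$p\in\cL$.
\end{lemma}

\begin{proof}
For $u,v\in\cQ_{00}$, define $[u,v]\in\cA$ by $[u,v](x):=u^xv$, and let
$\langle u,v\rangle:=\int_H(uv)(y^{-1})\,dy$. The definitions give
\begin{equation}\label{rules}
\begin{gathered}
 {[u,v]}\,[u',v']=\langle v,u'\rangle[u,v'],\qquad
 [u,v]^g=\delta(g)^{-1}[u\circ g,v\circ g],\\
 \langle u\circ g,v\circ g\rangle=\delta(g)\langle u,v\rangle .
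\end{gathered}
\end{equation}

The elements $[u,v]$ span a dense subspace of $\cA$. Indeed, take $u$ as in the
third condition on $\cQ$, supported in a compact neighborhood $U$ of $1_H$.
Replacing $u$ by $u\bar u$, we may suppose that $u\ge0$. Then
$F(x):=\int_Hu(xh)u(h)\,dh$ is non-negative, non-zero and supported in $UU^{-1}$.
For $y\in H$ and $q\in\cQ_{00}$, the element
\[
 \int_H[(u_h)^y,u_hq]\,dh\in\cA,
\]
whose integrand is continuous and compactly supported, is the function
$x\mapsto F(yx)q$. As $U$ shrinks, the left translates of the functions $F$ span
a dense subspace of $L^1(H)$, and the claim follows.

Choose $\eta\in\cQ_{00}$ with $\eta\ge0$, $\eta(1_H)>0$ and
$\langle\eta,\eta\rangle=1$. The idempotent $p:=[\eta,\eta]$ acts on $\cL$ as a
multiplier via $(pf)(g):=p^gf(g)$ and $(fp)(g):=f(g)p$. For discrete $G$, this
is multiplication by the element of $\cL$ which has the value $p$ at $1_G$ and
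vanishes elsewhere. If $\phi\in{\mathcal C}_c(G)$ and $a,b\in\cA$, then
$(\phi a)\,p\,(\psi b)\to\phi\,apb$ as $\psi$ runs through probability densities
on $G$ whose supports shrink to $1_G$. Since $[u,v]=[u,\eta]\,p\,[\eta,v]$, the
span of $\cL p\cL$ is dense.

Let $w(g):=\delta(g)^{-1/2}[\eta\circ g,\eta]$ and $\omega(g):=\|w(g)\|$. By
(\ref{rules}) and the density of the span of the $[u,v]$, we have
$w(g)^kw(k)=w(gk)$ and $p^g\cA p=\comps w(g)$. Hence the continuous function
$\omega$ is submultiplicative, and $\phi\mapsto\phi w$ is an isometric
isomorphism of $L^1(G,\omega)$ onto $p\cL p$. Finally, evaluating $u^xv$ at $1_H$
and at $x^{-1}$, we see that
\[
 \|[u,v]\|\ge\max\left\{v(1_H)\int_Hu(x)\,dx,\;u(1_H)\int_Hv(x^{-1})\,dx\right\}
 \qquad(u,v\ge0).
\]
Thus $\omega\ge c\max\{\delta^{1/2},\delta^{-1/2}\}$ for some $c>0$. Evaluating
at $g^n$ and taking $n$-th roots removes the constant.
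\end{proof}

\begin{example}
Let $G=\ints$ act on $H=\reals$ by $(n,x)\mapsto2^nx$, and let
$\cQ={\mathcal C}_0(\reals)$. Then $\delta\not\equiv1$. But $p$ is an idempotent
{\it in\/} $\cL$, so it vanishes in every radical quotient, and it generates a
dense ideal. Hence $\cL$ is weakly Wiener, contrary to \cite[Theorem 8]{Run}.
The step that fails in \cite{Run} is the appeal to the Beurling--Domar condition:
on a discrete group, every Beurling algebra is unital, and so weakly Wiener.
\end{example}

On the real line, that step is sound. The next lemma is classical (see \cite{Vre}
and \cite{Dom}), and we include a proof only for completeness. It uses standard
facts about the Hardy spaces $H^p\subset L^p(\reals)$ of the upper half-plane,
which can be found in \cite{Gar}.

\begin{lemma}\label{beurling}
If $\omega$ is a weight on $\reals$ with
$\int_\reals\frac{\log\omega(t)}{1+t^2}\,dt=\infty$, then $L^1(\reals,\omega)$
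is not weakly Wiener.
\end{lemma}

\begin{proof}
Let $\phi:=\log\omega$. Then $\phi(t)=O(1+|t|)$, and $\phi(\cdot+s)-\phi$ is
bounded for each $s\in\reals$. For $\im z>0$, put
\[
 \Psi(z):=\frac{1+z^2}{\pi i}\int_\reals\frac{\phi(t)}{1+t^2}\,\frac{dt}{t-z}
 =\frac1{\pi i}\int_\reals\left(\frac1{t-z}-\frac{t+z}{1+t^2}\right)\phi(t)\,dt .
\]
The first integral is the Cauchy integral of a real $L^2$-function, so $\Psi$
has boundary values almost everywhere, with real part $\phi$. The second one
gives
\begin{align*}
 \re\Psi(z+s)-\re\Psi(z)
 &=\frac{\im z}\pi\int_\reals
   \left(\frac1{|t-z-s|^2}-\frac1{|t-z|^2}\right)\phi(t)\,dt\\
 &=\frac{\im z}\pi\int_\reals\frac{\phi(t+s)-\phi(t)}{|t-z|^2}\,dt ,
\end{align*}
where the shift of the variable, performed on $[-r,r]$, costs only $O(1/r)$.
This is bounded in $z$. So the boundary function $W$ of $e^\Psi$ satisfies
$|W|=\omega$ almost everywhere, and $W(\cdot+s)/W\in H^\infty$ for all real $s$.
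It follows that $I:=W^{-1}H^1$ is a proper, closed, translation-invariant
subspace of $L^1(\reals,\omega)$, and thus an ideal.

Every character of $L^1(\reals,\omega)$ has the form
$f\mapsto\int f(t)e^{\zeta t}\,dt$ with $e^{\zeta t}/\omega(t)$ essentially
bounded. Suppose that one of them vanishes on $I$. Then $e^{\zeta t}/W(t)$
annihilates $H^1$, and so is a non-zero element of $H^\infty$. The logarithm of
its modulus, $t\re\zeta-\phi(t)$, is then integrable against $dt/(1+t^2)$. So is
its even part $-\frac12(\phi(t)+\phi(-t))$, contrary to the hypothesis. Hence the
commutative Banach algebra $L^1(\reals,\omega)/I$ has no characters, and is
radical.
\end{proof}

The corrected form of \cite[Theorem 8]{Run} reads:

\begin{theorem}\label{corrected}
If $\delta\not\equiv1$ on the identity component $G_0$ of $G$, then $\cL$ is not
weakly Wiener.
\end{theorem}

\begin{proof}
The homomorphism $\log\delta$ maps the $\sigma$-compact group $G_0$ onto
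$\reals$. It is therefore open, and identifies $G/N$ with $\reals$, where
$N:=\ker\delta$. Let $p$ and $\omega$ be as in Lemma~\ref{corner}. For any closed
normal subgroup $N$, the function $\dot\omega(gN):=\inf_{n\in N}\omega(gn)$ is a
weight on $G/N$, and integration over $N$ is a continuous homomorphism of
$L^1(G,\omega)$ onto $L^1(G/N,\dot\omega)$ (\cite[Theorem 3.7.13]{RS}). Here
$\dot\omega(t)\ge e^{|t|/2}$. By Lemma~\ref{beurling}, $p\cL p$ thus has a proper
closed ideal $I$ with radical quotient.

Let $J$ be the closed ideal of $\cL$ generated by $I$. Then $pJp\subset I$, so
$J\neq\cL$. If $f\in\cL p$, then $f^{n+1}=f(pf)^n$ and $pf\in p\cL p$, so $f$ is
quasinilpotent modulo $J$. The image of the left ideal $\cL p$ therefore lies in
the radical of $\cL/J$. As $\cL p\cL$ spans a dense subspace, $\cL/J$ is radical.
\end{proof}

We also recover \cite[Corollary 9]{Run}, which Runde attributes to Boidol:

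\begin{corollary}
$L^1(\Gamma)$ is not weakly Wiener.
\end{corollary}

\begin{proof}
Let $G=H=\reals$, with $x^t:=e^tx$, and let $\cQ$ be the Fourier algebra of
$\reals$. Writing the elements of $\Gamma$ as $(t,0,0,0)(0,-x,0,0)(0,0,b,c)$
identifies $L^1(\Gamma)$ with $L^1(\reals,L^1(\reals,L^1(\reals^2)))$. The map
which sends $\phi\in L^1(\reals^2)$ to
$s\mapsto\iint\phi(b,c)e^{i(bs+c)}\,db\,dc$ is a homomorphism onto $\cQ$, and it
respects both actions. Hence $\cL$ is a quotient of $L^1(\Gamma)$, and
Theorem~\ref{corrected} applies with $\delta(t)=e^t$.
\end{proof}

Our construction depends on the non-commutativity of $\Gamma$, and it does not
yield Read's theorem. This suggests:

\begin{question}
Does the existence of a commutative, amenable, radical Banach algebra have a
proof as short as that of Theorem~\ref{main}?
\end{question}

\end{document}
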